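\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Semi-Quantitative Group Testing with Small Alphabets:\\ The Optimal Number of Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In semi-quantitative group testing (SQGT), a test returns a quantized sum of the sample amounts of the defectives. Emad and Milenkovic showed that, for fixed thresholds, $O(d^2\log d\log(n/d))$ nonadaptive binary tests identify up to $d$ defectives among $n$ subjects. We study the optimal number of tests when no single sample reaches the first threshold. For $Q$ equidistant levels of fixed spacing and $e$ errors, we show that this number is $\Theta((1+d/Q)(d\log(2n/d)+e))$. The formula holds for all $n\ge d$ if $Q\ge d$, for all $n\ge d^{16}$ if $Q\ge\log\log n$, and for every $Q$ once $n$ is large in terms of $d$. We also find the optimal order for any fixed finite set of thresholds in the last regime, and for any periodic set of thresholds and any fixed alphabet. For spacing two we find the leading constant: the number of tests is asymptotically twice the redundancy of the best binary linear code of distance $d$.
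\end{abstract}

\section{Introduction}
Group testing (GT) asks for the identification of a few \emph{defectives} among $n$ subjects by means of tests performed on pools~\cite{D43,DH00}. We consider its combinatorial, nonadaptive form. All pools are fixed in advance as the rows of a test matrix, or code, and every admissible set of at most $d$ defectives must be identified with certainty.

The number of tests depends on what a test reports. In conventional GT it reports whether the pool contains a defective, and for large $n$ the optimum lies between the orders $d^2\log n/\log d$ and $d^2\log n$~\cite{DH00}. In quantitative GT (QGT) it reports the number of defectives, and the optimum has order $d\log(2n/d)/\log d$~\cite{GK00}. In threshold GT it reports whether that number reaches a threshold~\cite{D06}.

Emad and Milenkovic~\cite{EM} unified these models under the name semi-quantitative group testing (SQGT). Each subject contributes an amount in $\{0,\dots,q-1\}$ to a test, and the total amount from the defectives is quantized to $Q$ levels by thresholds $\eta_1<\eta_2<\cdots$. If $q>\eta_1$, one can rescale codes for the classical models. If $q\le\eta_1$, a single sample is invisible and rescaling is not available. For this case, Construction~7 of~\cite{EM} gives binary codes that correct $e$ errors with
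\begin{equation}\label{eq:old}
O\big(d\log d\,(d\log(n/d)+e)\big)
\end{equation}
tests, the constant depending on the thresholds. It extends a construction of Cheraghchi~\cite{C13}, who also proved a lower bound of order $d^2\log n/\log d$ for one fixed threshold.

Later work has dealt mostly with one threshold, with consecutive thresholds, or with large alphabets. De Marco et al.~\cite{DM20} analyzed random pools for one threshold, reaching $O(d^{3/2}\log(n/d))$ tests when it is near $d/2$. A window of consecutive thresholds is studied in~\cite{DM19}. For the thresholds $1,2,\dots,Q-1$, Kowalski and Pajak~\cite{KP21} showed that the optimum is $\min\{(d/Q)^2,n/Q\}+d$ up to polylogarithmic factors. Non-binary constructions appear in~\cite{EM16,CGM21}, and~\cite{CGM21} lists general thresholds as an open direction. Lower bounds for the related splitting systems are studied in~\cite{CMM26}. The recent results of~\cite{HMR26,TMS26} concern a small average error rather than zero error.

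\subsection{Coarse Quantizers, and the Results of This Paper}
Our main result, Theorem~\ref{thm:main}, concerns equidistant thresholds with a fixed spacing $\eta\ge q$. It replaces~\eqref{eq:old} by
\[
O\big((1+d/Q)(d\log(2n/d)+e)\big)
\]
and proves a matching lower bound in three regimes. One of them is the equidistant model of~\cite{EM} with any $n\ge d$, where the gain over~\eqref{eq:old} is a factor $d\log d$. The dependence on $Q$ differs from that for spacing one. There, about $\sqrt d$ levels already give a number of tests that is nearly linear in $d$, while here nearly $d$ levels are needed.

The upper bound comes from a simple random code, and most of the work is in the lower bounds. They rest on sets of subjects whose codewords sum to zero modulo $\eta$, since such a set hides any further defective.

The rest of the paper has five parts. Section~\ref{sec:model} gives the model and the main statements. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:constr} contains three constructions, including an asymptotically optimal one for $\eta=2$. Section~\ref{sec:opt} combines the bounds, and Section~\ref{sec:concl} lists what remains open.

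\section{The Model and the Main Results}\label{sec:model}
We write $[k]=\{0,\dots,k-1\}$ and $\llbracket k\rrbracket=\{1,\dots,k\}$. The symbol $\log$ denotes the binary logarithm, and $e$ is always a number of errors. The subjects are the elements of $\llbracket n\rrbracket$. We abbreviate
\[
\Lambda(s)=s\log(2n/s),\qquad 1\le s\le n .
\]

A code is a matrix $\mathbf C\in[q]^{m\times n}$, $q\ge2$, with columns $\mathbf x_1,\dots,\mathbf x_n$. A row \emph{contains} a subject if the corresponding entry is nonzero. The thresholds are positive integers $\eta_1<\dots<\eta_{Q-1}$, and $f(u)$ is the number of thresholds not exceeding $u$. The \emph{syndrome} of a set $\mc X$ of subjects is obtained by applying $f$ to each coordinate of $\boldsymbol\sigma(\mc X)=\sum_{i\in\mc X}\mathbf x_i$. A row \emph{separates} two sets if their syndromes differ in that row.

We allow $Q=\infty$. For finite $Q$, we write $\tau=\eta_{Q-1}$ for the point at which the quantizer saturates. The thresholds are \emph{equidistant} if $\eta_r=r\eta$. The equidistant quantizer of~\cite{EM} never saturates, so it corresponds to $Q=\infty$.

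\begin{defin}[SQ-separable codes~\cite{EM}]
A code is $[q;Q;\boldsymbol\eta;(l\!:\!d);e]$-SQ-separable if any two distinct sets with sizes between $l$ and $d$ are separated by at least $2e+1$ rows. We denote by $M$ the least number of rows of such a code with $n$ columns.
\end{defin}

A binary code cannot detect fewer than $\eta_1$ defectives, so we take $l\ge\eta_1$, as in~\cite{EM}.

\begin{theorem}[Equidistant thresholds]\label{thm:main}
Fix $2\le q\le\eta$. Let $2\le Q\le\infty$, $\eta\le l\le d/3$, $n\ge d$ and $e\ge0$. For equidistant thresholds of spacing $\eta$,
\begin{equation}\label{eq:main}
M=\Theta\Big(\Big(1+\frac dQ\Big)\Big(d\log\frac{2n}{d}+e\Big)\Big)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $Q\ge d$;
\item[(ii)] $n\ge d^{16}$ and $Q\ge\log\log n$;
\item[(iii)] $n\ge n_0(d)$, for a suitable function $n_0$.
\end{enumerate}
The upper bound holds without these conditions. For $n\ge d^{16}$ it is always within a factor $O(\log\log n)$ of $M$. All constants depend only on $\eta$.
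\end{theorem}

An infinite set of thresholds is \emph{periodic}, with period $g$, if each $u\ge1$ is a threshold exactly when $u+g$ is one.

\begin{theorem}[Other thresholds]\label{thm:other}
Fix $q$ and the thresholds, and let $\eta_1\le l\le d/3$. The constants below depend only on $q$ and the thresholds.
\begin{enumerate}
\item[(a)] If $Q$ is finite, $q\le\eta_1$ and $n\ge n_0(d)$, then $M=\Theta(d^2\log n+de)$.
\item[(b)] Let the thresholds be periodic, $e=0$ and $n\ge d$. If some integer $j\ge0$ satisfies $f(aj)=f(aj+a)$ for all $a\in[q]$, then $M=\Theta(\Lambda(d))$. Otherwise $M=\Theta(\Lambda(d)/\log d)$.
\end{enumerate}
\end{theorem}

For example, deleting every hundredth threshold from binary QGT multiplies the number of tests by $\Theta(\log d)$.

\begin{remark}
Some gap between $l$ and $d$ is necessary. If $q=\eta=2$, $Q=\infty$ and $l=d$ is even, then a pool and its complement together reveal the exact number of defectives in the pool, and the problem reduces to QGT.
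\end{remark}

\section{Lower Bounds for SQ-separable Codes}\label{sec:lower}

\begin{defin}
Let $g\ge2$. The residue $j\in[g]$ is \emph{blind} modulo $g$ if $f(u+a)=f(u)$ for all $a\in[q]$ and all $u\ge0$ with $u\equiv ja\pmod g$.
\end{defin}

If $j$ is blind, $z\notin\mc S$ and $\boldsymbol\sigma(\mc S)\equiv j\mathbf x_z\pmod g$, then $\mc S$ and $\mc S\cup\{z\}$ have the same syndrome. For equidistant thresholds with $q\le\eta$, the residue $0$ is blind modulo $\eta$. For any finite set of thresholds with $q\le\eta_1$, it is blind modulo $\tau$.

Throughout this section, $\mathbf C$ is an SQ-separable code with $m$ rows and $1\le l\le d/3$. The symbol $c_g$ denotes positive constants that depend only on $g$. We first dispose of the dependence on $e$.

\begin{prop}\label{prop:e}
One has $m\ge(2e+1)\max\{1,(d-l)/(Q-1)\}$.
\end{prop}
\begin{IEEEproof}
Take a chain of sets of sizes $l,l+1,\dots,d$. At each step at least $2e+1$ results change, and each result changes at most $Q-1$ times in all.
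\end{IEEEproof}

\subsection{Bounds from zero-sum sets}
We need a bound for sunflowers of words. For three petals it goes back to Naslund and Sawin~\cite{NS17}, and for more petals it is a form of the Erd\H{o}s--Szemer\'edi conjecture, recently proved by Buci\'c, He and Lee~\cite{BHL26}. We claim no novelty for it, and include a proof of the version we use.

Call $g$ words a \emph{sunflower} if they are not all equal and, in each position, their symbols are all equal or pairwise distinct. The \emph{slice rank} of a function of $g$ variables is the least number of terms needed to write it as a sum of products of a function of one variable and a function of the others. Tao's lemma~\cite{T16} states that the indicator of the diagonal of $\mc A^g$ has slice rank $|\mc A|$.

\begin{lemma}\label{lem:sun}
If $D\ge g\ge2$ and $\mc A\subseteq[D]^s$ contains no sunflower of $g$ words, then $|\mc A|\le g\,(3D^{1-1/g})^s$.
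\end{lemma}
\begin{IEEEproof}
Let $\mc P$ be the space of real polynomials of degree at most $g-2$. Let $\mc W$ be the span of the functions on $[D]^g$ of the form $P(y_i)h$, where $P\in\mc P$ and $h$ does not depend on $y_i$.

We claim that every function on the tuples with a repeated entry extends to a member of $\mc W$. Otherwise some nonzero function $W$, supported on such tuples, is orthogonal to $\mc W$. Take a tuple in its support with the largest number of distinct entries, and vary one repeated entry while fixing the others. By maximality, the resulting nonzero function of one variable is supported on at most $g-1$ points. It is also orthogonal to $\mc P$, which contradicts polynomial interpolation.

Hence some $T\in\mc W$ equals $1$ on constant tuples and $0$ on all other tuples with a repeated entry. On $\mc A^g$, the function $\prod_{b=1}^sT(\mathbf y_1(b),\dots,\mathbf y_g(b))$ is the indicator of the diagonal. Expand this product. For each term there are an index $i$ and a set $\mc B$ of $\lceil s/g\rceil$ positions such that the symbols $\mathbf y_i(b)$, $b\in\mc B$, occur only through factors from $\mc P$. As a function of $\mathbf y_i$, the term lies in a space determined by $(i,\mc B)$, of dimension
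\[
(g-1)^{|\mc B|}D^{s-|\mc B|}\le D^s(g/D)^{s/g}.
\]
There are at most $g2^s$ pairs $(i,\mc B)$, and $2g^{1/g}<3$. Tao's lemma completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:zero}
Let $N\ge t\ge2g$. If a family of $N$ vectors in $\mathbb Z_g^m$ has no nonempty zero-sum subfamily of size at most $t$, then $m\ge c_g\,t\log(2N/t)$.
\end{lemma}
\begin{IEEEproof}
Every family of at least $g(1+m\ln g)$ vectors in $\mathbb Z_g^m$ has a nonempty zero-sum subfamily~\cite[Theorem~1.1]{AGP94}. Thus $m>t/(2g\ln g)$, which suffices when $N/t<9^g$.

Otherwise, form $s=\lfloor t/g\rfloor$ disjoint blocks of $D=\lfloor N/s\rfloor\ge N/t$ vectors. A word in $[D]^s$ selects one vector from each block. Suppose that $g$ words with the same sum form a sunflower. Their total is zero, and the positions in which they agree contribute zero. The other positions then give a nonempty zero-sum subfamily of size at most $gs\le t$, which is excluded. Lemma~\ref{lem:sun} therefore gives $D^s\le g^{m+1}(3D^{1-1/g})^s$. Since $D\ge9^g$, it follows that $g^{2m}\ge g^{m+1}\ge D^{s/(2g)}$.
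\end{IEEEproof}

\begin{theorem}\label{thm:blind}
If some residue is blind modulo $g$ and $n\ge d\ge32g^3$, then $m\ge c_g\Lambda(d)$.
\end{theorem}
\begin{IEEEproof}
Let $j$ be blind, $t=\lfloor d/(8g^2)\rfloor$ and $N=\lfloor n/(8g^2)\rfloor$. Call a nonempty set of at most $t$ subjects \emph{null} if its codewords sum to zero modulo $g$. If the theorem fails for a small enough $c_g$, then by Lemma~\ref{lem:zero} any $N$ subjects include a null set. Consequently, in any set of subjects, fewer than $N$ members lie in no null subset of that set.

Choose at random a subject $z$ and $g$ disjoint sets $\mc W_1,\dots,\mc W_g$ of $gN$ other subjects each. By symmetry, $z$ lies in no null subset of $\mc W_i\cup\{z\}$ with probability less than $1/g$. So for some $z$ there are $g$ disjoint sets avoiding $z$, each of size less than $t$ and with sum $-\mathbf x_z$ modulo $g$.

Let $\mc S$ be the union of $g-j$ of them. While $|\mc S|<l$, add to $\mc S$ a null set disjoint from $\mc S\cup\{z\}$, which exists because $n-l\ge N$. At the end $l\le|\mc S|<d$ and $\boldsymbol\sigma(\mc S)\equiv j\mathbf x_z$. Thus $\mc S$ and $\mc S\cup\{z\}$ are not separated, a contradiction.
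\end{IEEEproof}

\subsection{Bounds for saturating quantizers}
\begin{theorem}\label{thm:sat}
Suppose that $Q$ is finite, that $0$ is blind modulo $g$, and that $d\ge32g^3$.
\begin{enumerate}
\item[(a)] If $n\ge d^{16}$, then $m\ge c_g\,d^2\log n/(\tau+\log\log n)$.
\item[(b)] If $n\ge n_0(d)$, then $m\ge c_g\,d^2\log n/\tau$.
\end{enumerate}
\end{theorem}

Call a row \emph{full} for a set if it contains at least $\tau$ members of the set. Say that $\mc S$ \emph{hides} $z\notin\mc S$ if, in every row containing $z$, either the sum over $\mc S$ is divisible by $g$ or the row is full for $\mc S$. Then $\mc S$ and $\mc S\cup\{z\}$ have the same syndrome, so
\begin{equation}\label{eq:hide}
\text{no set $\mc S$ with $l\le|\mc S|<d$ hides a subject.}
\end{equation}

The \emph{density} of a row is the fraction of subjects that it contains. A typical subject lies in only $O(m\tau/d)$ rows of density $O(\tau/d)$. We therefore look for a set that has zero sum in these rows and fills the denser ones. Zero-sum sets may be far from random, so the second requirement needs an argument. For part~(a), the next lemma lets us steer the choice of subjects.

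\begin{lemma}\label{lem:grow}
Let $d\ge3$ and $n\ge d^{16}$. Let $G$ be an abelian group with $|G|\le n^{d/2}$, and let $\sigma:\llbracket n\rrbracket\to G$ be extended additively to sets. Let $\varnothing\ne\Gamma\subseteq G$, and for each $\gamma\in\Gamma$ let $\mc V_\gamma$ be a set of $\lceil n/d^2\rceil$ subjects.

A \emph{$u$-pair} is a pair $(\gamma,\mc K)$ with $\gamma\in\Gamma$, $\mc K\subseteq\mc V_\gamma$ and $|\mc K|=u$. Its \emph{value} is $\gamma+\sigma(\mc K)$. For $u\ge1$, an element of $G$ is \emph{$u$-rich} if it is the value of $d^2$ $u$-pairs with pairwise disjoint sets. Then, for some $u\ge1$, at least $|\Gamma|\,n^{u/2-1}$ elements are $u$-rich.
\end{lemma}
\begin{IEEEproof}
Call $(\gamma,\mc K)$ \emph{clean} if there is no nonempty $\mc K'\subseteq\mc K$ for which the value of the subpair $(\gamma,\mc K')$ is $|\mc K'|$-rich.

For $0\le u\le d$, at most $d^{3u}$ clean $u$-pairs have a given value. This follows by the induction of Erd\H{o}s and Rado~\cite{ER60}. It is clear for $u=0$. For $u\ge1$ we may assume that the value is not $u$-rich. A maximal disjoint collection then provides at most $d^3$ subjects that meet the set of every $u$-pair with this value. Deleting such a subject from a clean pair leaves a clean $(u-1)$-pair with a prescribed value.

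The number of $u$-pairs is at least $|\Gamma|(n/d^3)^u$. Since $(n/d^3)^d\ge2|G|d^{3d}$, at least half of the $d$-pairs are not clean. Each of these has a minimal subpair that is not clean. If $\alpha_u$ is the fraction of $u$-pairs that are minimal in this sense, then $\sum_{u=1}^d\binom du\alpha_u\ge1/2$. Hence $\alpha_u\ge d^{-2u}$ for some $u$.

The value of such a minimal $u$-pair is $u$-rich. The pair is determined by its value, one of its subjects, and a clean $(u-1)$-pair with a prescribed value. So the number $R$ of $u$-rich elements satisfies
\[
R\,n\,d^{3u}\ge d^{-2u}|\Gamma|(n/d^3)^u .
\]
The claim follows from $n/d^8\ge\sqrt n$.
\end{IEEEproof}

\begin{lemma}\label{lem:cover}
Let $d\ge32g$, $n\ge d^{16}$ and $s=\lfloor d/(32g)\rfloor$. Let $\mc U$ be a set of rows with $g^{|\mc U|}\le n^s$, and let $\mc R$ be a set of rows of density at least $\rho\ge1/d$. Then there is a nonempty set $\mc S$ of at most $d/8$ subjects, avoiding any $d$ prescribed subjects, such that
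\begin{enumerate}
\item[1)] its sum is divisible by $g$ in every row of $\mc U$;
\item[2)] at most $2^{\tau+1}|\mc R|\exp(-\rho s/4)$ rows of $\mc R$ are not full for $\mc S$.
\end{enumerate}
If $\tau|\mc R|\le s$, then all rows of $\mc R$ can be made full.
\end{lemma}
\begin{IEEEproof}
Let $G=\mathbb Z_g^{\mc U}$, and let $\sigma$ be the restriction of the codewords to $\mc U$, modulo $g$. Call a random sequence of subjects \emph{spread} if each entry equals any given subject with probability at most $d^{-2}$, and any two entries coincide with probability at most $d^{-2}$. For a sequence $Y$, let $c_k(Y)$ be the number of its entries contained in row $k$, and put $\Phi(Y)=\sum_{k\in\mc R}2^{-c_k(Y)}$.

For $i=0,\dots,s$ we construct an integer $t_i\ge i$ and a set $\Gamma_i\subseteq G$ with $|\Gamma_i|\ge n^{t_i/2-i}$. For each $\gamma\in\Gamma_i$ we also construct a spread sequence $Y_\gamma$ of length $t_i$, whose sum is always $\gamma$, with
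\[
\E\,\Phi(Y_\gamma)\le|\mc R|(1-\rho/4)^i .
\]
We start with $t_0=0$ and $\Gamma_0=\{0\}$.

Given $\gamma\in\Gamma_i$, assign to each row $k\in\mc R$ the weight $\E\,2^{-c_k(Y_\gamma)}$. The rows containing a uniformly random subject carry, on average, at least a fraction $\rho$ of the total weight. So for at least $\rho n/2\ge n/d^2$ subjects this fraction is at least $\rho/2$. Choose $\mc V_\gamma$ among them, or arbitrarily if $\mc R$ is empty. Appending any fixed nonempty subset of $\mc V_\gamma$ to $Y_\gamma$ multiplies $\E\,\Phi$ by at most $1-\rho/4$.

Apply Lemma~\ref{lem:grow}, let $\Gamma_{i+1}$ be the set of $u$-rich elements, and put $t_{i+1}=t_i+u$. For $\gamma'\in\Gamma_{i+1}$, pick uniformly one of the $d^2$ pairs $(\gamma,\mc K)$ that witness its richness, draw $Y_\gamma$, and append $\mc K$. The new sequence is spread, because each $Y_\gamma$ is spread and the sets $\mc K$ are disjoint. This completes the step.

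Since $n^{t_s/2-s}\le|G|\le n^s$, we have $t_s\le4s$. Concatenate $g$ independent copies of one of the final sequences. The result has sum zero and length at most $d/8$. It has a repeated entry or a prescribed subject with probability at most $1/128+1/8$. With probability at least $1/2$, its first copy has $\Phi\le2|\mc R|\exp(-\rho s/4)$. A row that is not full contributes more than $2^{-\tau}$ to $\Phi$, so some outcome gives the required set.

If $\tau|\mc R|\le s$, we instead devote $\tau$ steps to each row of $\mc R$, choosing all sets $\mc V_\gamma$ inside that row, and make the remaining steps arbitrarily.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sat}(a)]
We may assume $m\le d^2\log n$. Take $s$ as in Lemma~\ref{lem:cover}, let $A=A(g)$ be a large constant, and put
\[
\rho_0=A(\tau+\log\log n)/s,\qquad \rho_1=4(\tau+2+\log m)/s .
\]
By Markov's inequality, some subject $z$ lies in at most $3m\rho_i$ rows of density less than $\rho_i$, for both $i=0$ and $i=1$. Let $\mc U$ be the set of rows of density less than $\rho_0$ that contain $z$.

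Suppose that $g^{|\mc U|}\le n^s$. We apply Lemma~\ref{lem:cover} repeatedly, always avoiding $z$ and the subjects already chosen. The first application fills all rows of density at least $\rho_1$, since $2^{\tau+1}m\exp(-\rho_1s/4)<1$. The second treats the rows that contain $z$ and have density in $[\rho_0,\rho_1)$. There are at most $3m\rho_1=O_g(s\tau\log^2n)$ of them, so for large $A$ at most $s/\tau$ remain unfilled. The third application fills these.

Further applications, with $\mc R=\varnothing$, raise the total size to at least $l$ if necessary. The union has fewer than $d/2$ members and hides $z$, contrary to~\eqref{eq:hide}. Hence $3m\rho_0\log g\ge|\mc U|\log g>s\log n$, which is the claimed bound.
\end{IEEEproof}

For part~(b), the rows in which a zero sum is required will depend on the set itself. The proof uses a regularization in the spirit of Ahlswede's wringing technique~\cite{A82}. It also encodes a set by deleting one member at a time, as in the lower bound for samplers of Kapralov et al.~\cite{K17}.

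\begin{IEEEproof}[Proof of Theorem~\ref{thm:sat}(b)]
Let $s=\lfloor(d-1)/(2g)\rfloor$, so that $gs\ge d/3$ and $2gs<d$. Let $\delta=\delta(d)>0$ be small.

\textbf{Step 1: Regularization.} For a set $\mc V$ of subjects, let $\rho_k$ be the density of row $k$ within $\mc V$, and put $\Psi(\mc V)=\sum_k\rho_k^2\le m$. Start with all subjects. As long as possible, pass to a subset of relative size at least $\delta$ on which $\Psi$ is larger by more than $\delta m$. The final set has $|\mc V|\ge\delta^{1/\delta}n$.

Let $\kappa_{kk'}$ be the covariance of the indicators of rows $k$ and $k'$ at a uniform member of $\mc V$. If $\delta\le\rho_k\le1-\delta$, split $\mc V$ according to row $k$. The weighted average of $\Psi$ over the two parts exceeds $\Psi(\mc V)$ by $\sum_{k'}\kappa_{kk'}^2/(\rho_k(1-\rho_k))$, so $\sum_{k'}\kappa_{kk'}^2\le\delta m$. For any other $k$ we have $|\kappa_{kk'}|\le\delta$. Therefore
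\begin{equation}\label{eq:cov}
\sum_{k,k'}|\kappa_{kk'}|\le\sqrt\delta\,m^2 .
\end{equation}

\textbf{Step 2: Typical tuples.} Call row $k$ \emph{sparse} if $\rho_k\le2\tau/s$, and \emph{dense} otherwise. Draw $z,v_1,\dots,v_{2s}$ independently and uniformly from $\mc V$. For an $s$-subset $\mc J\subset\llbracket2s\rrbracket$, let $\mc U_{\mc J}$ be the set of rows that contain $z$ and are either sparse or contain $v_j$ for fewer than $\tau$ indices $j\in\mc J$. Let $N_k$ count the indices $j\notin\mc J$ for which row $k$ contains $v_j$.

Charge $1$ for each sparse row of $\mc U_{\mc J}$ and $1+N_k$ for each dense one, and let $W_{\mc J}$ be the total. The expected charge of a sparse row is at most $2\tau/s$. For a dense row, put $\mu=s\rho_k>2\tau$. By the Chernoff bound, its expected charge is at most $(\mu/s)(1+\mu)\exp(-\mu/8)\le40/s$. Thus $\E W_{\mc J}\le40\tau m/s$.

The joint law of the indicator vectors of rows $k$ and $k'$ on the $2s+1$ draws is within total variation distance $2(2s+1)|\kappa_{kk'}|$ of the product of its marginals. By~\eqref{eq:cov}, the variance of $W_{\mc J}$ is at most $2(2s+1)(s+1)^2\sqrt\delta\,m^2$. Take $\delta$ small and then $n$ large. By Chebyshev's inequality, with probability at least $1/2$ the draws are distinct and
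\[
W_{\mc J}\le w:=41\tau m/s\quad\text{for all }\mc J .
\]
Fix a subject $z$ for which at least $|\mc V|^{2s}/2$ tuples $(v_1,\dots,v_{2s})$ have these properties, and call those tuples \emph{typical}.

\textbf{Step 3: Short lists.} Consider the sets $\mc Y\not\ni z$ with $s\le|\mc Y|\le2s$. The \emph{label} of $\mc Y$ consists of the set of rows that contain $z$ and are sparse or not full for $\mc Y$, together with the sums over $\mc Y$ in these rows modulo $g$. The union of $g$ disjoint sets with one label would hide $z$, contrary to~\eqref{eq:hide}. Taking a maximal disjoint collection, we obtain for each label a list of at most $d$ subjects that meets every set with that label.

\textbf{Step 4: Encoding.} Let $\mc Y_0$ be the set of entries of a typical tuple. For $i=0,\dots,s-1$, obtain $\mc Y_{i+1}$ from $\mc Y_i$ by deleting a member that lies in the list of its label. Let $\mc J$ index the remaining entries. Record
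\begin{itemize}
\item the positions of the deleted entries, in order, and their ranks in the lists (at most $(2sd)^s$ choices);
\item the remaining entries, which determine $\mc U_{\mc J}$ (at most $|\mc V|^s$ choices);
\item the sums over $\mc Y_0$ modulo $g$ in the rows of $\mc U_{\mc J}$ (at most $g^w$ choices);
\item the numbers $N_k$ for the dense rows of $\mc U_{\mc J}$ (at most $2^w$ choices, as $W_{\mc J}\le w$).
\end{itemize}
Every row that contains $z$ and is outside $\mc U_{\mc J}$ is dense and is full for all $\mc Y_i$. Hence the record and the first $i$ deleted subjects determine the label of $\mc Y_i$, and with it the next deleted subject. So the record determines the tuple, and
\[
|\mc V|^{2s}/2\le(2sd)^s|\mc V|^s(2g)^w .
\]
For large $n$ this gives $(2g)^w\ge n^{s/2}$, that is, $m\ge s^2\log n/(82\tau\log(2g))$.
\end{IEEEproof}

\section{Code Construction for SQGT}\label{sec:constr}
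All codes in this section are binary, so they can be used for every $q\ge2$. All implied constants are absolute. In a pair of distinct sets $\mc X,\mc X'$ we always take $|\mc X|\ge|\mc X'|$.

\subsection{Construction for arbitrary thresholds}
As in~\cite{C13,EM,DM20}, we use random rows. We draw the density of each row from an interval, so that all thresholds in a dyadic range contribute comparably. For $s\ge2\eta_1$, let
\[
K(s)=\max_{1\le u\le s/2}\big|\{r: u/2<\eta_r\le u\}\big|\ \ge1 .
\]

\begin{theorem}[Construction 1]\label{thm:upper}
For arbitrary thresholds and $\eta_1\le l\le d\le n$,
\begin{equation}\label{eq:up1}
M=O\Big(\eta_1^2(\Lambda(\eta_1)+e)+\sum_s\frac{s}{K(s)}(\Lambda(s)+e)\Big),
\end{equation}
where $s$ runs over the numbers $2\eta_1,4\eta_1,8\eta_1,\dots$ not exceeding $d$. For equidistant thresholds,
\begin{equation}\label{eq:up2}
M=O\big(\eta^2(\Lambda(\eta)+e)+(\eta+d/Q)(\Lambda(d)+e)\big).
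\end{equation}
\end{theorem}
\begin{IEEEproof}
Suppose that a random row separates each of $P$ pairs with probability at least $\pi$. By the Chernoff and union bounds, $\lceil(8\ln(2P)+4e)/\pi\rceil$ independent rows separate every pair at least $2e+1$ times with positive probability. The number of pairs with $|\mc X|\le2s$ is $2^{O(\Lambda(s))}$. It remains to find a suitable row distribution for each range of $t=|\mc X|$.

Let the entries of a row be independent, each equal to $1$ with probability $p$, and fix $z\in\mc X\setminus\mc X'$. Suppose that the row contains exactly $v-1$ members of $\mc X\setminus\{z\}$, where $v$ is a threshold. Changing the entry of $z$ then changes the result for $\mc X$ but not for $\mc X'$, so one of its two values separates the pair. The probability of separation is thus at least the sum, over thresholds $v\le t$, of
\[
\psi_v(p)=\binom{t-1}{v-1}p^v(1-p)^{t-v+1},
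\qquad\text{and}\qquad
\int_0^1\psi_v(p)\,\mathrm dp=\frac{v(t-v+1)}{t(t+1)(t+2)} .
\]

For $\eta_1\le t<2\eta_1$, take $p$ uniform on $[0,1]$. The term $v=\eta_1$ gives $\pi\ge1/(8\eta_1^2)$.

For $s\le t<2s$, let $u$ attain $K(s)$, and take $p$ uniform on $[0,\min\{1,4u/s\}]$. For $u/2<v\le u$, the function $\psi_v$ is proportional to a beta density with mean $(v+1)/(t+3)\le2u/s$. By Markov's inequality, at least half of its integral comes from the chosen interval. Each of these $K(s)$ thresholds therefore contributes at least
\[
\frac{s}{8u}\cdot\frac{v(t-v+1)}{t(t+1)(t+2)}\ge\frac{s}{8u}\cdot\frac{u/2}{8s^2}=\frac1{128s}.
\]
Stacking the rows for all ranges proves~\eqref{eq:up1}.

For equidistant thresholds, treat all sizes $2\eta\le t\le\min\{d,2\tau\}$ together, with $p$ uniform on $[0,1]$ and with $\tau=\infty$ if $Q=\infty$. The thresholds $v\le t/2$ add up to at least $t^2/(32\eta)$, so $\pi\ge1/(128\eta)$. For larger sizes use $s=2\tau,4\tau,\dots$, for which $K(s)\ge Q/4$. This proves~\eqref{eq:up2}.
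\end{IEEEproof}

\subsection{An asymptotically optimal construction for spacing two}
Let $r(n,d)$ be the least number of rows of a binary matrix with $n$ columns in which any $d-1$ columns are linearly independent over $\mathbb F_2$. It is the least redundancy of a binary linear code of length $n$ and distance at least $d$. Such matrices are the standard tool when tests report parities~\cite{CH15}. Here the parity is exactly what a test withholds.

\begin{theorem}[Construction 2]\label{thm:two}
Let the thresholds be equidistant, with $q=\eta=l=2$, $Q=\infty$ and $e=0$. As $d\to\infty$, uniformly in $n\ge d$,
\[
M=(2+o(1))\,r(n,d).
\]
In particular, $M\sim d\log n$ if $d=n^{o(1)}$, and $M\sim2n$ if $d=n$.
\end{theorem}
\begin{IEEEproof}
Write $r=r(n,d)$. The Hamming bound gives $r\ge\lfloor(d-1)/2\rfloor\log(2n/d)$. Hence $\Lambda(d)=O(r)$ and $\log n=o(r)$.

\emph{Lower bound.} A binary row takes different values on at most $n^2/4$ pairs of subjects. So the codewords of some two subjects $z,z'$ differ in at most $mn/(2n-2)$ rows. If a nonempty set $\mc S$ of at most $d-1$ other subjects had an even sum in all these rows, then $\mc S\cup\{z\}$ and $\mc S\cup\{z'\}$ would not be separated. These rows, together with the indicator rows of $z$ and of $z'$, therefore form a matrix in which any $d-1$ columns are independent. Thus $r\le mn/(2n-2)+2$.

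\emph{Pairs with $|\mc X\setminus\mc X'|=1$.} Let $\mathbf H$ attain $r$. We use the rows of $\mathbf{GH}$ modulo $2$, where $\mathbf G$ is a uniformly random binary $N\times r$ matrix and $N$ is the least integer with
\[
N/2-\sqrt{2N\ln n}\ge r+4\log n .
\]
Then $N=(2+o(1))r$. Let $\mathbf a$ and $\mathbf b$ be the sums over $\mathbb F_2$ of the columns of $\mathbf H$ indexed by $\mc X\triangle\mc X'$ and by $\mc X\cap\mc X'$. Both are nonzero, and $\mathbf a$ takes at most $n^2$ values. In a row where $\mathbf{Ga}$ and $\mathbf{Gb}$ both equal $1$, the two counts are $c$ and $c+1$ with $c$ odd, so the pair is separated.

By Hoeffding's inequality, $\mathbf{Ga}$ has weight at least $r+4\log n$ except with probability $n^{-4}$. This handles $\mathbf b=\mathbf a$. For every other nonzero $\mathbf b$, the vector $\mathbf{Gb}$ is uniform and independent of $\mathbf{Ga}$. Given the bound on the weight, it vanishes on the support of $\mathbf{Ga}$ with probability at most $2^{-r}n^{-4}$. The total probability of failure is at most $2n^{-2}$.

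\emph{Pairs with $|\mc X\setminus\mc X'|\ge2$.} Let $j=|\mc X\triangle\mc X'|\le2d$. A row separates the pair if the two counts differ by at least $2$. For a uniformly random row this fails with probability at most $\min\{1-2^{-j},3/\sqrt j\}\le j^{-c}$, for an absolute $c>0$. The event depends only on $(\mc X\setminus\mc X',\mc X'\setminus\mc X)$, which takes at most $(6n/j)^j$ values. Treating $j\le\sqrt d$ and $j>\sqrt d$ separately shows that
\[
j\log(6n/j)/\log j=O(\Lambda(d)/\log d).
\]
So $O(\Lambda(d)/\log d)=o(r)$ further rows make the probability of failure at most $j^{-2}$ for each $j\ge2$. These probabilities sum to less than $1$.

The two special cases follow from the Hamming bound, the BCH bound $r\le\lfloor d/2\rfloor\lceil\log(n+1)\rceil$~\cite{MS77}, and $r(n,n)=n-1$.
\end{IEEEproof}

\subsection{Construction for spacings without small prime factors}
One may ask whether the factor $\eta$ multiplying $\Lambda(d)$ in~\eqref{eq:up2} is also optimal. In general it is not.

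\begin{theorem}[Construction 3]\label{thm:prime}
Let the thresholds be equidistant, with $l=\eta\ge2$, $Q=\infty$ and $e=0$. Let $\lambda$ be the least prime factor of $\eta$. If $n\ge d\ge36\eta^4$, then
\[
M=O\big((\eta/\lambda)\,d\log\eta\log n\big).
\]
\end{theorem}
\begin{IEEEproof}
Put $d_0=d/\lambda\ge36\eta^3$. By~\eqref{eq:up2}, $O(\eta d_0\log n)$ rows separate the pairs with $|\mc X|\le d_0$. If $|\mc X\triangle\mc X'|\ge16\eta^2$, the counts in a uniformly random row differ by at least $\eta$ with probability at least $1/2$. So $O(d\log n)$ rows separate these pairs. Consider the remaining ones.

\textbf{Step 1: Buckets.} Let $B=\lceil6000d_0\rceil$. Call a map $h:\llbracket n\rrbracket\to\llbracket B\rrbracket$ \emph{good} for a nonempty $t$-set if the image of the set has more than $u=\lfloor\min\{3t/4,2d_0\}\rfloor$ elements. Every map is good when $t=1$. For $t\ge2$, since $u/B\le\exp(-8)$, a random map fails with probability at most
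\[
\binom Bu(u/B)^t\le\exp(u)(u/B)^{t-u}\le\exp(-5t/4).
\]
Among $L=\lceil12\ln n\rceil$ independent maps, at least half fail with probability at most $2^L\exp(-5tL/8)\le n^{-3t}$. We can therefore fix $L$ maps such that, for every nonempty set, more than half of them are good. In particular, one map is good for both $\mc X$ and $\mc X\triangle\mc X'$.

For this map, let $c_b$ and $c_b-\Delta_b$ be the numbers of members of $\mc X$ and of $\mc X'$ in bucket $b$. Some bucket holds exactly one member of $\mc X\triangle\mc X'$, so $\boldsymbol\Delta\ne\mathbf0$. With $t=|\mc X|$, more than $\min\{3t/4,2d_0\}-t/\lambda\ge d_0/4$ buckets have $1\le c_b<\lambda$. Fewer than $16\eta^2$ buckets have $\Delta_b\ne0$. So there are $\eta^3$ buckets with $\Delta_b=0$ and $c_b$ coprime to $\eta$.

\textbf{Step 2: Unions of buckets.} Form a row by including each bucket independently with probability $1/2$. The two counts differ with probability at least $1/2$, and their difference does not depend on the $\eta^3$ buckets just found. The contribution of those buckets, modulo $\eta$, has all nontrivial Fourier coefficients at most $\cos(\pi/\eta)^{\eta^3}\le1/(2\eta)$ in absolute value. So it takes each residue with probability at least $1/(2\eta)$.

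With probability at least $1/(4\eta)$, then, the counts differ and the larger one is a multiple of $\eta$, which separates the pair. This event depends on the pair only through $(\mathbf c\bmod\eta,\boldsymbol\Delta)$, which takes at most $(32\eta^3)^B$ values. Hence $O(\eta B\log\eta)$ rows suffice for each of the $L$ maps.
\end{IEEEproof}

\section{The Optimal Number of Tests}\label{sec:opt}
Each test has at most $qd$ possible results, and $l\le\lfloor d/2\rfloor$. Counting the sets of size $\lfloor d/2\rfloor$ gives
\begin{equation}\label{eq:count}
M=\Omega\big(\Lambda(d)/\log(qd)\big).
\end{equation}
Together with Proposition~\ref{prop:e}, this settles the lower bounds for bounded $d$. We may therefore assume $d\ge32g^3$ below.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The upper bound is~\eqref{eq:up2}. The residue $0$ is blind modulo $g=\eta$. Theorem~\ref{thm:blind} gives $M=\Omega(\Lambda(d))$, and Proposition~\ref{prop:e} gives $M=\Omega((1+d/Q)e)$. This proves case~(i). For finite $Q$ we have $\tau<Q\eta$. Theorem~\ref{thm:sat} then gives $M=\Omega(d\Lambda(d)/(Q+\log\log n))$ for $n\ge d^{16}$, and $M=\Omega(d\Lambda(d)/Q)$ for $n\ge n_0(d)$. The remaining claims follow.
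\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:other}]
For~(a), the upper bound is~\eqref{eq:up1} with $K(s)\ge1$. The lower bound follows from Proposition~\ref{prop:e} and Theorem~\ref{thm:sat}(b) with $g=\tau$.

For~(b), let $g\ge2$ be a period. If such a $j$ exists, then by periodicity $j\bmod g$ is blind, and Theorem~\ref{thm:blind} applies. The matching upper bound is~\eqref{eq:up1}, because $K(s)=\Omega(s)$ and $\sum_s\Lambda(s)=O(\Lambda(d))$.

If no such $j$ exists, then by monotonicity the map $j\mapsto(f(aj))_{a\in[q]}$ is injective. The $q-1$ nonzero multiples of a binary row then reveal its exact count. The QGT codes with $O(\Lambda(d)/\log d)$ rows~\cite{GK00} give the upper bound, and~\eqref{eq:count} matches it.
\end{IEEEproof}

Table~\ref{tab} summarizes the error-free case. In each of its rows, the bound~\eqref{eq:old} is $O(d^2\log d\log(n/d))$, and it applies only when $d=o(n)$.

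\begin{table}[h]\centering
\caption{The optimal number of tests for $q\le\eta_1$, fixed $\eta_1$, and $e=0$}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}\hline
\textbf{Thresholds} & \textbf{Range} & \textbf{Number of tests}\\\hline\hline
Any fixed finite set & $n\ge n_0(d)$ & $\Theta(d^2\log n)$\\\hline
Equidistant, $Q\le d$ & Theorem~\ref{thm:main}(ii), (iii) & $\Theta(d^2\log n/Q)$\\\hline
Equidistant, $Q\ge d$ & $n\ge d$ & $\Theta(d\log(2n/d))$\\\hline
Spacing $2$, $Q=\infty$, $l=2$ & $n\ge d\to\infty$ & $(2+o(1))\,r(n,d)$\\\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:concl}
We determined the order of the shortest SQ-separable codes for periodic quantizers and, for small alphabets, for saturating equidistant quantizers and fixed finite ones in the ranges stated above. Several cases remain open. For $Q=o(d)$, formula~\eqref{eq:main} is not established when $n<d^{16}$. A gap of at most $O(\log\log n)$ remains when $Q<\log\log n$ and $d^{16}\le n<n_0(d)$. We have not determined the dependence on a growing spacing, and Theorem~\ref{thm:prime} suggests that it is arithmetic in nature. The case $q>\eta_1$ with bounded $Q$ includes conventional GT, whose gap is untouched here. Finally, our codes are obtained by random choice, and we give no efficient decoder for them.

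\end{document}
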